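# Antipodes force neighbors: a proof with two strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the sharp two-parameter theorem of Damásdi and Ploscaru, that many almost-diametral pairs in a planar set force many close pairs. The main step is to square the difference between the numbers of points in two adjacent strips and to average over all positions of the strips. Distant pairs contribute at most zero, so only close pairs remain. The constants are explicit, and the same argument with more strips works in every dimension.

## 1. Introduction

For a finite set $X\subset\mathbb R^d$ of diameter at most $1$ and for $0<\varepsilon<1$, let $\mathcal N_\varepsilon$ be the set of unordered pairs of distinct points of $X$ at distance at most $\varepsilon$. Let $\mathcal A_\varepsilon$ be the set of such pairs at distance at least $1-\varepsilon$. We prove the main theorem of Damásdi and Ploscaru [3, Theorem 1.4] in the following explicit form.

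**Theorem 1.** *Let $0<\varepsilon_1,\varepsilon_2<1$. If $X\subset\mathbb R^2$ is finite, has diameter at most $1$, and satisfies $|X|\ge 68\,\varepsilon_1^{-2}$, then*

$$
|\mathcal N_{\varepsilon_1}|\ \ge\ \frac{|\mathcal A_{\varepsilon_2}|}{40000}\cdot
\begin{cases}
\varepsilon_1^{2}\,\varepsilon_2^{-3/2}, & \varepsilon_1\le\varepsilon_2,\\[2pt]
\varepsilon_1^{1/2}, & \varepsilon_1>\varepsilon_2 .
\end{cases}
$$

Both cases are sharp up to the constant factor [3, Section 5].

**Previous results.** Steinerberger [6] introduced the problem for $\varepsilon_1=\varepsilon_2=\varepsilon$. He obtained a ratio of order $\varepsilon^{3/4}(\log\frac1\varepsilon)^{-1/4}$ and proposed $\varepsilon^{1/2}$ as the optimal order. Korsky [4] improved the bound to $\varepsilon^{1/2}(\log\frac1\varepsilon)^{-1/2}$. We know of two proofs of the sharp bound.

- Damásdi and Ploscaru [3] cover a boundary layer of the convex hull by boxes and bound the largest eigenvalue of a graph on these boxes. They use an inequality for convex quadrilaterals, a tail bound for the degrees in the graph, and the Collatz–Wielandt bound.
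- Korsky [5] proves the sharp one-parameter bound $\varepsilon^{(d-1)/2}$ in every dimension. A short averaging argument reduces it to a mean-square estimate for thin caps [5, Proposition 4.1]. That estimate occupies Sections 2–4 of his paper. It uses a weighted Schur test for biconvex kernels, an incidence bound for Fenchel–Young gaps, and gnomonic charts on the sphere.

**What is new.** Our contribution is a direct proof of a mean-square cap estimate, Lemma 2 below. It consists of expanding one square and checking the sign of one integral. This replaces the tail bounds and the eigenvalue or operator-norm estimates on which both earlier proofs rest. No case distinction on $\varepsilon_1,\varepsilon_2$ is needed.

The other two steps are easy and known, and we prove them in full. Lemma 3 is Korsky's averaging over directions [4, 5], and Lemma 4 is a standard grid count. Averaging a squared signed count over random lines and taking finite differences are ideas from geometric discrepancy theory; see Alexander [1] and Chazelle, Matoušek and Sharir [2].

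Section 2 contains the entire proof of Theorem 1 and uses no outside results. Section 3 is a supplement on higher dimensions.

## 2. Proof of Theorem 1

Let $X$ be finite and nonempty. It is convenient to count ordered close pairs, including the diagonal:

$$
N(r)=\#\{(x,y)\in X\times X:\ |x-y|\le r\}.
$$

For a unit vector $u$, put $h(u)=\max_{x\in X}x\cdot u$. The *cap* of depth $\delta$ in direction $u$ is

$$
C_\delta(u)=\{x\in X:\ x\cdot u\ge h(u)-\delta\}.
$$

We write $\mathbb E$ for the average over a uniformly random unit vector $u$.

**Lemma 2 (large caps force close pairs).** *For every finite nonempty $X\subset\mathbb R^2$ and every $\delta>0$,*

$$
\mathbb E\,|C_\delta(u)|^2\le 4N(4\delta).
$$

*Proof.* By scaling, assume $\delta=\frac12$. Put

$$
\psi=\mathbf 1_{(-1,0]}-\mathbf 1_{(0,1]},\qquad D(u,t)=\sum_{x\in X}\psi(x\cdot u-t).
$$

Thus $D$ is the difference between the numbers of points in two adjacent strips of width $1$. If $h(u)\le t<h(u)+\frac12$, then the positive strip contains the cap and the negative strip contains no point of $X$. So $D(u,t)\ge|C_{1/2}(u)|$ for these $t$, and

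$$
\tfrac12\,|C_{1/2}(u)|^2\ \le\ \int_{\mathbb R}D(u,t)^2\,dt\ =\sum_{x,y\in X}k\big((x-y)\cdot u\big), \tag{1}
$$

where

$$
k(s)=\int_{\mathbb R}\psi(t)\,\psi(t+s)\,dt=
\begin{cases}
2-3|s|, & |s|\le1,\\
|s|-2, & 1\le|s|\le2,\\
0, & |s|\ge2 .
\end{cases}
$$

Now average (1) over $u$. Each of the $N(2)$ pairs with $|x-y|\le2$ contributes at most $2$.

Each pair with $r=|x-y|>2$ contributes at most $0$. Indeed, $|(x-y)\cdot u|=r|\cos\theta|$ with $\theta$ uniform, so this random variable has the increasing density $p(s)=\frac2\pi(r^2-s^2)^{-1/2}$ on $[0,r)$. The function $k$ is nonnegative on $[0,\frac23]$ and nonpositive on $[\frac23,2]$, and $\int_0^2k=0$. Hence

$$
\mathbb E\,k\big((x-y)\cdot u\big)=\int_0^2k(s)\,p(s)\,ds=\int_0^2k(s)\,\big(p(s)-p(\tfrac23)\big)\,ds\le0,
$$

since the last integrand is nowhere positive. Therefore $\frac12\,\mathbb E|C_{1/2}(u)|^2\le2N(2)$. ∎

**Lemma 3 (antipodal pairs force large caps).** *If $X\subset\mathbb R^2$ has diameter at most $1$ and $0<\varepsilon<1$, then*

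$$
\frac{\sqrt{2\varepsilon}}{\pi}\cdot2|\mathcal A_\varepsilon|\ \le\ \mathbb E\,|C_{2\varepsilon}(u)|^2 .
$$

*Proof.* Take one of the $2|\mathcal A_\varepsilon|$ ordered pairs $(x,y)$ with $|x-y|\ge1-\varepsilon$. With probability $\sqrt{2\varepsilon}/\pi$, the angle between $u$ and $x-y$ is at most $\sqrt{2\varepsilon}$. Its cosine is then at least $1-\varepsilon$, so $(x-y)\cdot u\ge1-2\varepsilon$. In that event, every $z\in X$ satisfies

$$
(z-x)\cdot u=(z-y)\cdot u-(x-y)\cdot u\le 1-(1-2\varepsilon)=2\varepsilon .
$$

Thus $x\in C_{2\varepsilon}(u)$, and by symmetry $y\in C_{2\varepsilon}(-u)$. Summing over the pairs and applying Cauchy–Schwarz gives

$$
\frac{\sqrt{2\varepsilon}}{\pi}\cdot2|\mathcal A_\varepsilon|\le\mathbb E\big(|C_{2\varepsilon}(u)|\,|C_{2\varepsilon}(-u)|\big)\le\mathbb E\,|C_{2\varepsilon}(u)|^2. \qquad ∎
$$

**Lemma 4 (change of scale).** *If $X\subset\mathbb R^2$ and $0<r\le R$, then $N(R)\le34\,(R/r)^2N(r)$.*

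*Proof.* Tile the plane by a grid of half-open squares $Q_i$, $i\in\mathbb Z^2$, of side $r/\sqrt2$, and let $n_i=|X\cap Q_i|$. Each square has diameter $r$, so $\sum_i n_i^2\le N(r)$.

If $x\in Q_i$, $y\in Q_{i+v}$ and $|x-y|\le R$, then both coordinates of $v$ have absolute value at most $\sqrt2R/r+1$. There are at most $(2\sqrt2R/r+3)^2\le34(R/r)^2$ such vectors $v$. By Cauchy–Schwarz, each accounts for at most $\sum_i n_in_{i+v}\le\sum_i n_i^2\le N(r)$ pairs. ∎

**Proof of Theorem 1.** Lemma 4 and the assumption on $|X|$ give

$$
|X|^2=N(1)\le34\,\varepsilon_1^{-2}N(\varepsilon_1)\le\tfrac12|X|\,N(\varepsilon_1).
$$

So $|X|\le\frac12N(\varepsilon_1)$. Since $N(\varepsilon_1)=|X|+2|\mathcal N_{\varepsilon_1}|$, it follows that $N(\varepsilon_1)\le4|\mathcal N_{\varepsilon_1}|$.

Put $\varepsilon=\max(\varepsilon_1,\varepsilon_2)$. By Lemmas 3 and 2, and then Lemma 4,

$$
|\mathcal A_{\varepsilon_2}|\le|\mathcal A_\varepsilon|
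\le\frac{\pi\sqrt2}{\sqrt\varepsilon}\,N(8\varepsilon)
\le\frac{\pi\sqrt2}{\sqrt\varepsilon}\cdot34\Big(\frac{8\varepsilon}{\varepsilon_1}\Big)^2\cdot4|\mathcal N_{\varepsilon_1}|
\le40000\,\frac{\varepsilon^{3/2}}{\varepsilon_1^2}\,|\mathcal N_{\varepsilon_1}| .
$$

This is the required bound in both cases. ∎

## 3. Higher dimensions

Replacing the two strips by $\lfloor d/2\rfloor+1$ slabs with alternating binomial weights extends Lemma 2 to every dimension.

**Lemma 5.** *For $d\ge2$, every finite nonempty $X\subset\mathbb R^d$ and every $\delta>0$,*

$$
\mathbb E\,|C_\delta(u)|^2\le2^d\,N\big((d+2)\delta\big).
$$

*Proof.* Again assume $\delta=\frac12$. Let $m=\lfloor d/2\rfloor$, and define $D$ and $k$ as before from

$$
\psi=\sum_{j=0}^m(-1)^j\binom mj\mathbf 1_{(j-1,\,j]} .
$$

On $(-\infty,0]$ this function agrees with the previous $\psi$, so (1) still holds. By Cauchy–Schwarz, $k\le\int\psi^2=\binom{2m}m\le2^{d-1}$. Since $m+1\le(d+2)/2$, it suffices to show that

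$$
\mathbb E\,k\big((x-y)\cdot u\big)\le0\qquad\text{whenever } r=|x-y|>m+1 .
$$

Let $\tau f(s)=f(s-1)$, let $\Delta=\tau-2I+\tau^{-1}$ be the second difference, and let $\Lambda(s)=\max(1-|s|,0)$. We have $\psi=(I-\tau)^m\mathbf 1_{(-1,0]}$, and $\Lambda$ is the autocorrelation of $\mathbf 1_{(-1,0]}$. Therefore

$$
k=(I-\tau)^m(I-\tau^{-1})^m\Lambda=(-1)^m\Delta^m\Lambda .
$$

The random variable $(x-y)\cdot u$ has density $q(s)=c\,(1-s^2/r^2)^{(d-3)/2}$ on $(-r,r)$, where $c>0$ is a normalizing constant. Moving the differences onto $q$ gives

$$
\mathbb E\,k\big((x-y)\cdot u\big)=\int_{-1}^1\Lambda(s)\,(-1)^m\Delta^mq(s)\,ds .
$$

For $|s|\le1$, the mean value theorem for finite differences gives $\Delta^mq(s)=q^{(2m)}(\xi)$ for some $\xi$ with $|\xi|\le m+1<r$. It remains to check that $(-1)^mq^{(2m)}\le0$ on $(-r,r)$.

If $d=2m+1$, then $q$ is a polynomial of degree $2m-2$ on this interval, so $q^{(2m)}=0$.

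If $d=2m$, the binomial series gives

$$
q(s)=c\sum_{j\ge0}a_j\,(s/r)^{2j},\qquad a_j=\frac1{j!}\prod_{i=0}^{j-1}\Big(i-m+\frac32\Big).
$$

Only the terms with $j\ge m$ survive $2m$ differentiations, and each becomes a positive multiple of $a_js^{2j-2m}$. For these $j$ the product has exactly $m-1$ negative factors, so $(-1)^ma_j<0$. Hence $(-1)^mq^{(2m)}\le0$. ∎

This yields the bound conjectured in [3, Conjecture 6.1].

**Theorem 6.** *For every $d\ge2$ there are constants $b_d,c_d>0$ with the following property. If $0<\varepsilon_1,\varepsilon_2<1$ and $X\subset\mathbb R^d$ is a finite set of diameter at most $1$ with $|X|\ge b_d\,\varepsilon_1^{-d}$, then*

$$
|\mathcal N_{\varepsilon_1}|\ge c_d\,\varepsilon_1^{d}\,\max(\varepsilon_1,\varepsilon_2)^{-(d+1)/2}\,|\mathcal A_{\varepsilon_2}| .
$$

The one-parameter case is due to Korsky [5]. The general case also follows from his theorem and the grid count below, so here too we claim only a simpler proof.

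*Proof.* Put $K=(2\sqrt d+3)^d$ and $b_d=2K$. The proof of Lemma 4, with cubes of side $r/\sqrt d$, gives $N(R)\le K(R/r)^dN(r)$ for $0<r\le R$. Taking $R=1$ and $r=\varepsilon_1$ shows, as before, that $N(\varepsilon_1)\le4|\mathcal N_{\varepsilon_1}|$.

Let $\varepsilon=\max(\varepsilon_1,\varepsilon_2)$. The angle between $u$ and a fixed nonzero vector has density proportional to $\sin^{d-2}\theta$ on $[0,\pi]$. So it is at most $\sqrt{2\varepsilon}$ with probability at least $\kappa_d\,\varepsilon^{(d-1)/2}$, for some $\kappa_d>0$. The rest of the proof of Lemma 3 does not depend on the dimension. With Lemma 5 we obtain

$$
\kappa_d\,\varepsilon^{(d-1)/2}\cdot2|\mathcal A_{\varepsilon_2}|
\le\mathbb E\,|C_{2\varepsilon}(u)|^2
\le2^dN\big((2d+4)\varepsilon\big)
\le2^dK\Big(\frac{(2d+4)\varepsilon}{\varepsilon_1}\Big)^d\cdot4|\mathcal N_{\varepsilon_1}| .
$$

Rearranging proves the theorem. ∎

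## References

1. R. Alexander, *Geometric methods in the study of irregularities of distribution*, Combinatorica 10 (1990), 115–136.
2. B. Chazelle, J. Matoušek and M. Sharir, *An elementary approach to lower bounds in geometric discrepancy*, Discrete Comput. Geom. 13 (1995), 363–381.
3. G. Damásdi and L. Ploscaru, *Many antipodal pairs force many neighboring pairs*, arXiv:2608.02605 (2026).
4. S. Korsky, *Spectral bounds for antipodal graphs*, arXiv:2603.10334 (2026).
5. S. Korsky, *Sharp antipode–neighbor bounds in every dimension*, arXiv:2610.14037 (2026).
6. S. Steinerberger, *Many antipodes implies many neighbors*, arXiv:2503.19792 (2025).
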